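# Fiberwise embeddings with no bound on the dimension of the base

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Banakh–Valov embedding theorem applies to $n$-dimensional perfect maps $p:K\to M$ with $\dim M\le m$. We prove it, for the same target spaces, assuming only that $\dim K\le m+n$ and that the points with $n$-dimensional fiber form a set of dimension at most $m$. We also settle the two problems Banakh and Valov posed about strengthening their theorem. Their proposed generalization of Toruńczyk's embedding theorem is true precisely when $\dim K-\dim p\ne1$.

## 1. Known and new results

Spaces are metrizable unless stated otherwise, maps are continuous, $I=[0,1]$, and $m,n,d$ are non-negative integers. Function spaces carry the source limitation topology, which is the uniform topology when the domain is compact. A property is *generic* if it holds on a dense $G_\delta$-set.

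For a map $p:K\to M$ put
$$\dim p=\sup_y\dim p^{-1}(y),\qquad M_j=\{y\in M:\dim p^{-1}(y)\ge j\}.$$
A map $K\to X$ is a *fiberwise embedding* if it is injective on every fiber of $p$.

A space $X$ has $m\text{-DD}^{\{i,j\}}$ if any maps $I^m\times I^i\to X$ and $I^m\times I^j\to X$ can be approximated by maps $f,g$ with $f(\{z\}\times I^i)\cap g(\{z\}\times I^j)=\varnothing$ for all $z$. We write $m\text{-DD}^n$ when $i=j=n$, and $\mathrm{DD}(i,j)$ when $m=0$. For ANRs these properties agree with their homotopical versions in [BV]. A point $x\in X$ is a *$Z_d$-point* if the maps missing $x$ are dense in $C(I^d,X)$.

### Previous results

Generalizing a theorem of Pasynkov [P], Banakh and Valov proved the following.

**Theorem BV** ([BV, Theorem 1]). *A completely metrizable $\mathrm{LC}^{m+n}$-space $X$ has $m\text{-DD}^n$ if and only if a generic map $K\to X$ is a fiberwise embedding for every perfect map $p:K\to M$ of finite-dimensional spaces with $\dim p\le n$ and $\dim M\le m$.*

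Its variants in [BV], and its later refinement by Matsuhashi and Valov [MV], all assume $\dim M\le m$. For Euclidean targets there is a bound independent of $\dim M$. By a theorem of Toruńczyk [T], which I quote from [BV], a generic map $K\to\mathbb R^{\dim K+\dim p+1}$ is a fiberwise embedding when $K,M$ are finite-dimensional compacta.

This led Banakh and Valov to ask two questions about maps $p:K\to M$ of finite-dimensional compacta.

* **Problem 1.** Let $X$ be a Polish AR having $a\text{-DD}^{\{i,j\}}$ whenever $a+i+j\le\dim K+\dim p$. Is there a fiberwise embedding $K\to X$?
* **Problem 2.** Is there a map $h$ of $M$ to a compactum of dimension at most $\dim K-\dim p$ with $\dim(hp)=\dim p$?

I know of no earlier solution of either problem.

### New results

**Theorem A.** *A completely metrizable $\mathrm{LC}^{m+n}$-space $X$ has $m\text{-DD}^n$ if and only if a generic map $K\to X$ is a fiberwise embedding for every perfect map $p:K\to M$ of finite-dimensional spaces with*
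$$\dim p\le n,\qquad \dim K\le m+n,\qquad \dim M_n\le m.\tag{1}$$

By Hurewicz's inequality, every map in Theorem BV satisfies (1). In particular, the "if" part follows from Theorem BV. But (1) puts no bound on $\dim M$. For example, it holds whenever $\dim K\le m+n$ and $\dim p<n$.

The next theorem removes the condition on $M_n$ as well.

**Theorem B.** *Let $n\le d$. Let $X$ be a completely metrizable $\mathrm{LC}^d$-space having $\mathrm{DD}(i,j)$ for all $i,j\le d$ with $i+j=d+n$. Consider the statement:*

> (E) *For every perfect map $p:K\to M$ of finite-dimensional spaces with $\dim K\le d$ and $\dim p\le n$, a generic map $K\to X$ is a fiberwise embedding.*

*(a) If $d\ne n+1$, then (E) holds.*

*(b) If $d=n+1$, then (E) holds if and only if every point of $X$ is a $Z_d$-point.*

Let $D$ be a dendrite with a dense set of endpoints. By [BV, Proposition 8 and Theorem 13], the AR $D^k\times\mathbb R^l$ has $a\text{-DD}^{\{i,j\}}$ whenever $a+i+j<2k+l$.

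**Theorem C.** *For every $n$ there is a map $p:K\to M$ of finite-dimensional compacta, with $\dim p=n$ and $\dim K=n+1$, that admits no fiberwise embedding into $D^{n+1}$.*

Thus, for given values of $\dim K$ and $\dim p$, **Problem 1 has a positive answer if and only if $\dim K-\dim p\ne1$.** Theorem C also shows that the last condition in (1) cannot be dropped from Theorem A when $m=1$.

**Theorem D.** *If a map $p:K\to M$ of finite-dimensional compacta satisfies (1), then a generic $h:M\to\mathbb R^m$ satisfies $\dim(hp)\le n$. However, Problem 2 has a negative answer for every pair of values $\dim K>\dim p$.*

**Corollary.** *Let $p:K\to M$ be a perfect map of finite-dimensional spaces with $\dim K+\dim p<2k+l$. Unless $l=0$ and $k=\dim K=\dim p+1$, a generic map $K\to D^k\times\mathbb R^l$ is a fiberwise embedding.*

*Proof.* Apply Theorem B with $d=\dim K$ and $n=\dim p$. If $d=n+1$, the assumptions give $k+l-1\ge d$, and every point of the product is a $Z_{k+l-1}$-point by [BV, Theorem 17(1)]. ∎

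The previous bound for these products was $\dim M+2\dim p<2k+l$ [BV, Theorem 14]. The exception in the corollary is necessary by Theorem C.

I do not know whether, for $m\ge2$, the condition on $M_n$ can be dropped assuming only $m\text{-DD}^n$.

Sections 2–6 treat compacta, and Section 7 passes to perfect maps.

## 2. Tools

Write $Z(f)=f^{-1}(0)$. We use the countable sum theorem and the following classical facts.

**(T1)** A compactum has dimension $<c$ if and only if its zero-free maps to $\mathbb R^c$ are dense. By Tietze's theorem, restriction of $\mathbb R^c$-valued maps to a closed subset is an open surjection. Hence a generic map of a compactum to $\mathbb R^c$ has no zero on a given σ-compact set of dimension $<c$.

**(T2)** (Vaĭnšteĭn; see [E, §4.3].) For a map $p:K\to M$ of compacta,
$$\dim K\le\sup\{j+\dim M_j:\ j\ge0,\ M_j\ne\varnothing\}.$$
In particular, $\dim K\le\dim M+\dim p$.

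**(T3)** (Hurewicz.) Let $E$ be a σ-compact subset of a compactum $K$, with $\dim E\le k$. For $c\le k$, a generic $f:K\to\mathbb R^c$ satisfies $\dim(E\cap Z(f))\le k-c$. A generic map $K\to\mathbb R^{k+1}$ is at most $(k+1)$-to-one on $E$ (see also [TV, Theorem 1.1]).

Let $p$ be perfect and $f:K\to\mathbb R^j$. Let $T(f,\varepsilon)$ be the set of $y\in M$ such that no zero-free map on $p^{-1}(y)$ is at distance $<\varepsilon$ from $f$. This set is closed, because a zero-free approximation extends to a neighborhood of the fiber. By (T1),
$$M_j=\bigcup_{f,\varepsilon}T(f,\varepsilon).\tag{2}$$
For compact $K$ it suffices to use a countable dense set of maps $f$ and rational $\varepsilon$. So $M_j$ is then σ-compact.

**Lemma 1.** *For a map $p:K\to M$ of compacta, the following are equivalent.*

1. *The pairs $(f,h)\in C(K,\mathbb R^c)\times C(M,\mathbb R^e)$ with $p(Z(f))\cap Z(h)=\varnothing$ are dense.*
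2. *A generic $f$ satisfies $\dim p(Z(f))<e$.*
3. *A generic $h$ satisfies $\dim p^{-1}(Z(h))<c$.*

*Proof.* The set of pairs is open. By the Kuratowski–Ulam theorem, it is dense if and only if its generic section, in either variable, is dense. By (T1), density of a section is the stated dimension inequality. ∎

Let $(X,\rho)$ be a complete $\mathrm{LC}^d$-space and $B$ a compactum with $\dim B\le d$. Fix $g:B\to X$ and $\varepsilon>0$. The following facts are standard [H, Chapter V].

**(L1)** There is $\delta>0$ such that, for every closed $C\subset B$, every map $C\to X$ that is $\delta$-close to $g|C$ extends to a map $\varepsilon$-close to $g$.

**(L2)** There is $\gamma>0$ with the following property. If a closed set $C\subset B$ has a finite relatively open cover of mesh $<\gamma$ and multiplicity $\le k+1$, where $k\le d$, then $g|C$ is $\varepsilon$-close to a map that factors through a compact polyhedron of dimension $\le k$.

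They imply:

**(L3)** If $X$ has $\mathrm{DD}(i,j)$ with $i,j\le d$, then any two maps to $X$ from compacta of dimensions $\le i$ and $\le j$ can be approximated by maps with disjoint images.

Indeed, (L2) reduces this to polyhedra. By (L1), disjointness on a given pair of simplices is an open dense condition.

## 3. Projections of generic zero sets

The next proposition is in the spirit of the decomposition theorems of [T] and [P]. It is the main tool for Theorems A, B(a) and D.

**Proposition 2.** *If a map $p:K\to M$ of finite-dimensional compacta satisfies (1), then a generic $f:K\to\mathbb R^{n+1}$ satisfies $\dim p(Z(f))\le m-1$.*

*Proof.* Put $\Sigma_f=p(Z(f))$. The case $m=0$ is (T1).

**The case $m=1$.** We use induction on $\dim M$, starting from the empty space. We first prove a bound that is too weak by one, and then use it to obtain the right bound.

Choose a countable base $\{U_k\}$ of $M$ with $\dim\partial U_k<\dim M$. Apply the inductive hypothesis over each $\partial U_k$. A generic $f$ then satisfies $\dim(\Sigma_f\cap\partial U_k)\le0$ for all $k$. Hence
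$$\dim\Sigma_f\le1.$$

Since $M_n$ is σ-compact and $\dim M_n\le1$, there is a σ-compact $E\subset M_n$ with $\dim E\le0$ and $\dim(M_n\setminus E)\le0$. By (T2), $\dim p^{-1}(E)\le n$. So a generic $f$ has no zero over $E$, and
$$\dim(\Sigma_f\cap M_n)\le0.$$
By (T2), these two inequalities give
$$\dim p^{-1}(\Sigma_f)\le n\quad\text{for generic } f.\tag{3}$$

Let $A,B\subset K$ be disjoint closed sets. The condition
$$p(Z(f)\cap A)\cap p(Z(f)\cap B)=\varnothing\tag{4}$$
is open. To see that it is dense, start with $f$ satisfying (3). By (T1), an arbitrarily small change makes $f$ zero-free on the compact set $B\cap p^{-1}(\Sigma_f)$ while leaving $f|A$ unchanged. The new map satisfies (4).

Countably many pairs $(A,B)$ separate the points of $K$. So $p$ is injective on $Z(f)$ for generic $f$. Then $\Sigma_f$ is homeomorphic to $Z(f)$, which generically has dimension $\le0$ by (T3).

**The case $m\ge2$.** We use induction on $m$. Since $M_{m+n-1}=\varnothing$, the map $p$ satisfies (1) with the parameters $(1,m+n-1)$ in place of $(m,n)$. By the previous case, Lemma 1 and (T3), a generic $h_1:M\to\mathbb R$ satisfies
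$$\dim p^{-1}(Z(h_1))\le m+n-1,\qquad \dim(M_n\cap Z(h_1))\le m-1.$$
Thus the restriction of $p$ over $Z(h_1)$ satisfies (1) with the parameters $(m-1,n)$.

By induction, Lemma 1 and Tietze's theorem, the pairs $f:K\to\mathbb R^{n+1}$, $h':M\to\mathbb R^{m-1}$ with $\Sigma_f\cap Z(h_1)\cap Z(h')=\varnothing$ are dense. Apply Lemma 1 with $h=(h_1,h')$. ∎

**Proof of the first assertion of Theorem D.** We may assume $m\ge1$. Choose a dense sequence $f_k\in C(K,\mathbb R^{n+1})$ with $\dim p(Z(f_k))\le m-1$, and put $S=\bigcup_kp(Z(f_k))$. Then $S$ is σ-compact and $\dim S\le m-1$. By (T1), every compact subset of $p^{-1}(M\setminus S)$ has dimension $\le n$.

By (T3), a generic $h:M\to\mathbb R^m$ is finite-to-one on $S$. Each fiber of $hp$ is then the union of finitely many fibers of $p$ and a σ-compact subset of $p^{-1}(M\setminus S)$. By the sum theorem it has dimension $\le n$. ∎

**Proof of Theorem A for compacta.** Take such an $h$ and apply Theorem BV to $hp:K\to h(M)$. Every fiber of $p$ lies in a fiber of $hp$. ∎

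## 4. Theorem B(a) for compacta

Let $p:K\to M$ be a map of finite-dimensional compacta with $\dim K\le d$ and $\dim p\le n$. By (L1) and Baire's theorem, it suffices to prove the following for disjoint closed sets $A,B\subset K$.

> (S) Any maps $A\to X$ and $B\to X$ can be approximated by maps $f,g$ such that $f(a)\ne g(b)$ whenever $p(a)=p(b)$.

**Lemma 3.** *Suppose $d\ne n+1$, $i,j\le d$ and $i+j>d+n$. Then the pairs $(u,v)\in C(A,\mathbb R^i)\times C(B,\mathbb R^j)$ with $p(Z(u))\cap p(Z(v))=\varnothing$ form an open dense set.*

*Proof.* Openness is clear. Assume $i\ge j$. The inequalities give $d\ge j\ge n+1$, so $d\ge n+2$. Hence $2i\ge2n+3$, that is, $i\ge n+2$.

Therefore $M_{i-1}=\varnothing$, and $p|A$ satisfies (1) with the parameters $(d-i+1,i-1)$. By Proposition 2, a generic $u$ has $\dim p(Z(u))\le d-i$. The part of $B$ over $p(Z(u))$ then has dimension at most $d-i+n<j$. So a generic $v$ has no zero there. ∎

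**Proof of (S) when $d\ne n+1$.** Fix $\varepsilon>0$. By (L2) we may assume that the given maps factor as
$$A\xrightarrow{\alpha}P\xrightarrow{\varphi}X,\qquad B\xrightarrow{\beta}Q\xrightarrow{\psi}X,$$
where $P,Q$ are compact polyhedra of dimension $\le d$. Triangulate them so that the images of all simplices have diameter $<\varepsilon$. By (L1) and (L3), after a small perturbation we also have
$$\varphi(\sigma)\cap\psi(\tau)=\varnothing\quad\text{whenever }\dim\sigma+\dim\tau\le d+n.\tag{5}$$

Let $\alpha_v,\beta_w$ be the barycentric coordinates of $\alpha,\beta$, and put $\theta=1/(3d+3)$. Choose real functions $\lambda_v$ on $A$ and $\kappa_w$ on $B$, with $|\lambda_v-\alpha_v|<\theta$ and $|\kappa_w-\beta_w|<\theta$, having the following property.

> If $p(a)=p(b)$ and $\dim\sigma+\dim\tau>d+n$, then either the numbers $\lambda_v(a)$, for the vertices $v$ of $\sigma$, are not all equal, or the numbers $\kappa_w(b)$, for the vertices $w$ of $\tau$, are not all equal.

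This is possible because, for each pair $(\sigma,\tau)$, the condition is open and dense. To see this, apply Lemma 3 to the differences $\lambda_v-\lambda_{v_0}$ and $\kappa_w-\kappa_{w_0}$, where $v_0,w_0$ are fixed vertices of $\sigma,\tau$. By compactness, there is $\delta\in(0,\theta)$ such that the property still holds with "equal" replaced by "within $\delta$ of one another".

Define $\alpha'(a)$ to have barycentric coordinates proportional to
$$\max\{0,\ \lambda_v(a)-\max_{v'}\lambda_{v'}(a)+\delta\}.$$
If this number is positive, then $\alpha_v(a)>\max_{v'}\alpha_{v'}(a)-3\theta\ge0$. So $\alpha':A\to P$ is a well-defined map, and $\alpha'(a)$ lies in the smallest simplex containing $\alpha(a)$. Define $\beta'$ in the same way. Then $\varphi\alpha'$ and $\psi\beta'$ are $\varepsilon$-close to $\varphi\alpha$ and $\psi\beta$.

If $p(a)=p(b)$, the smallest simplices containing $\alpha'(a)$ and $\beta'(b)$ have dimensions summing to at most $d+n$, by the choice of $\delta$. Now (5) gives $\varphi\alpha'(a)\ne\psi\beta'(b)$. ∎

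## 5. Sufficiency in Theorem B(b) for compacta

In this section $X$ has $\mathrm{DD}(d,n)$ and all its points are $Z_d$-points. Fix a compactum $B$ with $\dim B\le d$.

Call a map $q:B\to Y$ to a finite-dimensional compactum *good* if it has the following property. For every compactum $A$ with $\dim A\le d$ and every map $s:A\to Y$, the pairs $(f,g)\in C(A,X)\times C(B,X)$ satisfying
$$f(a)\ne g(b)\quad\text{whenever }s(a)=q(b)$$
are dense. These pairs always form an open set. Statement (S) follows from the next proposition.

**Proposition 4.** *Every such map $q$ with $\dim q\le n$ is good.*

*Proof.* **Step 1: injective maps are good.**

We use Gutev's selection theorem [G, Theorem 3.1] in the following form. Let $G_0\subset\dots\subset G_d$ be set-valued maps with open graphs and non-empty values, defined on a compactum of dimension $\le d$. Suppose that, for $k<d$, every map $S^k\to G_k(a)$ is null-homotopic in $G_{k+1}(a)$. Then $G_d$ has a continuous selection.

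Given $s,f,g$ and $\varepsilon>0$, put $A_0=s^{-1}(q(B))$ and $\xi=gq^{-1}s:A_0\to X$. Choose $0<\varepsilon_0<\dots<\varepsilon_d=\varepsilon$ so that every $k$-sphere in the $\varepsilon_k$-ball about a point of $f(A)$ contracts in the $\varepsilon_{k+1}$-ball about that point. For $a\in A_0$ put
$$G_k(a)=\{x:\rho(x,f(a))<\varepsilon_k\}\setminus\{\xi(a)\}.$$

These sets are non-empty, because $\xi(a)$ is a $Z_d$-point. For the same reason, a disk contracting a sphere in $G_k(a)$ can be moved slightly off $\xi(a)$. Its boundary values are then restored by a small homotopy, which misses $\xi(a)$. So $G_d$ has a selection. For small $\varepsilon$, (L1) extends it to the required approximation of $f$.

**Step 2: if $\dim q\le n$, $u:B\to I$, and $(q,u):B\to Y\times I$ is good, then $q$ is good.**

Fix $s,f,g$ and $\varepsilon>0$, and put $N=\dim Y$. There are a compactum $\tilde A$ with $\dim\tilde A\le d$ and maps
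$$\pi:\tilde A\to A,\qquad \tau=(\tau_0,\dots,\tau_{N+1}):\tilde A\to I^{N+2}$$
such that every map $A\to I^{N+2}$ equals $\tau\ell$ for some section $\ell$ of $\pi$. To obtain them, take the disjoint sum of copies of $A$, one for each map $t:A\to I^{N+2}$. Map the copy indexed by $t$ to $A\times I^{N+2}$ by $(\mathrm{id},t)$. Extend to the Stone–Čech compactification and apply Mardešić's factorization theorem [E, Chapter 3].

Apply the goodness of $(q,u)$ to each of the maps $(s\pi,\tau_i)$, and intersect the resulting open dense sets. We obtain $\tilde f$ and $g_1$, $\varepsilon$-close to $f\pi$ and $g$. By compactness there is $\eta\in(0,\varepsilon)$ such that
$$\rho(\tilde f(z),g_1(b))>3\eta\quad\text{if }s\pi(z)=q(b)\text{ and }\min_i|u(b)-\tau_i(z)|\le\eta.\tag{6}$$

For $\gamma>0$, call a subset of $B$ *thin* if it has a finite relatively open cover of mesh $<\gamma$ and multiplicity $\le n+1$. By (L1) and (L2), choose $\gamma$ so that for every closed thin set $C$ there is a map $g_2$, $\eta$-close to $g_1$, with $g_2|C$ factoring through a compact polyhedron of dimension $\le n$.

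Since $\dim q\le n$, every point of $Y$ has a neighborhood with thin preimage. Cover $Y$ by open sets $O_0,\dots,O_N$, each a finite disjoint union of open sets with thin preimage. Then each $q^{-1}(O_i)$ is thin. Take a subordinate partition of unity $(\nu_i)$ and put $t_i=\sum_{j<i}\nu_j$, so that $t_0=0$ and $t_{N+1}=1$.

The sets
$$C_i=\{b:\ t_i(q(b))+\eta\le u(b)\le t_{i+1}(q(b))-\eta\}\subset q^{-1}(O_i)$$
are closed and pairwise disjoint. So their union $C$ is thin. Choose $g_2$ for this $C$. Choose a section $\ell$ of $\pi$ with $\tau_i\ell=t_is$ for all $i$. The map $f_2=\tilde f\ell$ is $\varepsilon$-close to $f$.

If $b\notin C$, then $u(b)$ is within $\eta$ of some $t_i(q(b))$. Hence (6) gives
$$\rho(f_2(a),g_2(b))>2\eta\quad\text{if }s(a)=q(b)\text{ and }b\notin C.$$
Finally, use $\mathrm{DD}(d,n)$, (L3) and (L1) to move $f_2$ and $g_2$ by less than $\eta$ so that the images of $A$ and $C$ become disjoint. The resulting pair has the required property and is $3\varepsilon$-close to $(f,g)$.

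**Step 3.** Let $(u_1,\dots,u_r)$ embed $B$ in a cube. By Step 1, $(q,u_1,\dots,u_r)$ is good. Remove the coordinates one at a time using Step 2. ∎

## 6. The negative results

Let $\mu$ be the Menger curve. Wilson [Wi] proved that for every $N\ge1$ there is an open surjection $w:\mu\to I^N$ with zero-dimensional fibers. By Whyburn's theorem on open maps of compacta [Wh], it has the following property.

> (W) For every continuum $C\subset I^N$ and every $a\in w^{-1}(C)$, there is a continuum $\tilde C\ni a$ with $w(\tilde C)=C$.

**Necessity in Theorem B(b).** Suppose $x\in X$ is not a $Z_{n+1}$-point. The space $\mathcal X=C(I^n,X)$ is locally path-connected. The set $\mathcal O\subset\mathcal X$ of maps missing $x$ is open, and it is dense by $\mathrm{DD}(n,n)$.

There is a connected open $\mathcal U\subset\mathcal X$ such that $\mathcal U\cap\mathcal O$ is disconnected. Otherwise, by subdividing, every path in $\mathcal X$ could be approximated by paths in $\mathcal O$, and $x$ would be a $Z_{n+1}$-point. Choose a path $\phi:I\to\mathcal U$ joining two different components of $\mathcal U\cap\mathcal O$.

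Take $w=(w_1,w_2):\mu\to I^2$. Let $K=\mu\times I^n\times\{1,2\}$ and $p(a,z,i)=w(a)$. Then $\dim K=n+1$ and $\dim p=n$. A map $K\to X$ is the same as a pair of maps $F_1,F_2:\mu\to\mathcal X$.

If $F_i$ is close enough to $\phi w_i$, it takes values in $\mathcal U$ and sends $w_i^{-1}(0)$ and $w_i^{-1}(1)$ into the two chosen components. So the compact set
$$\Sigma_i=w\big(F_i^{-1}(\mathcal X\setminus\mathcal O)\big)$$
misses the $i$-th pair of opposite sides of the square. By (W), it meets every arc joining them. Thus $\Sigma_i$ is a partition between these sides.

Two such partitions intersect [E, §1.8]. The fiber over a point of $\Sigma_1\cap\Sigma_2$ contains two distinct points mapped to $x$. So fiberwise embeddings are not dense. ∎

**Proof of Theorem C.** Dendrites have a base of open sets with finite boundaries. So there is a countable $V\subset D$ with $\dim(D\setminus V)=0$. By the sum theorem, the points of $D^{n+1}$ with exactly $k$ coordinates in $V$ form a zero-dimensional set. Taking the union over $k=0,\dots,n$ gives
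$$\dim(D^{n+1}\setminus V^{n+1})\le n.\tag{7}$$

Take $w:\mu\to I^{n+3}$, $K=\mu\times S^n$ and $p(a,z)=w(a)$. Then $\dim K=n+1$ and $\dim p=n$. Suppose $f:K\to D^{n+1}$ is a fiberwise embedding. Then $p$ embeds every fiber of $f$, so
$$\dim p(f^{-1}(x))\le n+1\quad\text{for all }x.\tag{8}$$
Consequently $S=p(f^{-1}(V^{n+1}))$ has dimension $\le n+1$. The set $Y=(0,1)^{n+3}\setminus S$ is dense in the cube. By Mazurkiewicz's theorem [E, §1.8], any two of its points lie in a continuum contained in $Y$.

Fix $a_0\in w^{-1}(Y)$ and $z_0\in S^n$, and put $x=f(a_0,z_0)$. Let $y\in Y$. By (W), there is a continuum $\tilde C\subset w^{-1}(Y)$ containing $a_0$ and a point $a_1\in w^{-1}(y)$. By (7), the compactum $L=f(\tilde C\times S^n)$ has dimension $\le n$. It contains the embedded spheres $L_i=f(\{a_i\}\times S^n)$, $i=0,1$.

We claim that $x\in L_1$. If $n=0$, this holds because the continuum $f(\tilde C\times\{z_0\})$ is a point.

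Let $n\ge1$ and suppose $x\notin L_1$. In $L_0\cup L_1$, collapse the complement of a small open cell about $x$. This gives a map to $S^n$ that has degree $\pm1$ on $L_0$ and is constant on $L_1$. Since $\dim L\le n$, it extends to a map $r:L\to S^n$. But the degree of $z\mapsto rf(a,z)$ is constant for $a$ in the connected set $\tilde C$. This contradiction proves the claim.

Thus the compact set $p(f^{-1}(x))$ contains $Y$. It therefore equals $I^{n+3}$, contradicting (8). ∎

**Proof of the second assertion of Theorem D.** Let $d>n$ and take $w:\mu\to I^{d+1}$. Let $p$ be the disjoint sum of the identity of $I^d$ and the map $\mu\times I^n\to I^{d+1}$, $(a,z)\mapsto w(a)$. Its domain has dimension $d$, and $\dim p=n$.

By (T2), any map $h$ of $I^{d+1}$ to a compactum of dimension $\le d-n$ is constant on some non-degenerate continuum $C$. By (W), a fiber of $hp$ contains $\tilde C\times I^n$, which has dimension $n+1$. ∎

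## 7. From compacta to perfect maps

We need a variant of the factorization theorems of Mardešić and Pasynkov that keeps track of the sets $M_j$.

**Lemma 5.** *Let $p:K\to M$ be a perfect surjection of finite-dimensional spaces. Let $F$ and $\chi$ be maps of $K$ and $M$, respectively, to compacta. Then there are a surjection $p':K'\to M'$ of compacta and maps $\pi:K\to K'$, $r:M\to M'$ such that $p'\pi=rp$, the map $F$ factors through $\pi$, the map $\chi$ factors through $r$, and*
$$\dim K'\le\dim K,\qquad\dim M'_j\le\dim M_j\quad(j\ge0).$$

In particular, $\dim M'\le\dim M$ and $\dim p'\le\dim p$.

*Proof.* We express the dimension bounds as approximation properties of bounded functions. By the theorem on extending maps into spheres, we have:

(i) If $f$ is a bounded map to $\mathbb R^c$ from a space of dimension $<c$ and $\varepsilon>0$, there is a map $f^*$ with $|f^*-f|\le\varepsilon$ and $|f^*|\ge\varepsilon/2$.

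Put $N=\dim M$ and $e_j=\dim M_j\ge-1$. We claim also:

(ii) For bounded maps $f:K\to\mathbb R^j$, $h:M\to\mathbb R^{e_j+1}$ and $\varepsilon>0$, there are maps $h^*,f_0,\dots,f_N$ and $\lambda_0,\dots,\lambda_N:M\to[0,\varepsilon]$ with
$$|h^*-h|\le\varepsilon,\qquad |f_i-f|\le2\varepsilon,\qquad |f_i|\ge\lambda_i\circ p,\qquad |h^*|+\sum_i\lambda_i\ge\varepsilon/4.$$

Indeed, (i) and Tietze's theorem give $h^*$ with $|h^*|\ge\varepsilon/2$ on the closed set $T(f,\varepsilon)\subset M_j$. So $Y=\{|h^*|\le\varepsilon/4\}$ misses $T(f,\varepsilon)$. Over a neighborhood of each point of $Y$, the map $f$ has a zero-free $\varepsilon$-approximation. Radial rescaling turns it into a $2\varepsilon$-approximation of norm $\ge\varepsilon$.

Cover $Y$ by open sets $O_0,\dots,O_N$, each a disjoint union of open subsets of such neighborhoods. After shrinking the $O_i$, Tietze's theorem gives $f_i$ with $|f_i-f|\le2\varepsilon$ on $K$ and $|f_i|\ge\varepsilon$ over $O_i$. Choose $\lambda_i$ vanishing off $O_i$, with sum $\varepsilon$ on $Y$. This proves (ii).

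In countably many steps, construct countable unital $\mathbb Q$-algebras $\mathcal A$ and $\mathcal B$ of bounded continuous functions on $K$ and $M$ with these properties:

* $\mathcal B\circ p\subset\mathcal A$;
* they contain the coordinates of $F$ and $\chi$, viewed as maps into the Hilbert cube;
* for all data with coordinates in these algebras and all rational $\varepsilon$, they contain the coordinates of maps as in (i) for $K$, and as in (ii).

Let $K'$ and $M'$ be the closures of the images of $K$ and $M$ in $\mathbb R^{\mathcal A}$ and $\mathbb R^{\mathcal B}$. These are compacta, and $p$ induces a surjection $p'$. The inequalities above persist on $K'$ and $M'$. By the Stone–Weierstrass theorem, the algebras are dense in $C(K',\mathbb R)$ and $C(M',\mathbb R)$.

Now (i) and (T1) give $\dim K'\le\dim K$. Consider the set $T(f,\varepsilon_0)$ formed for $p'$, where $f\in\mathcal A^j$. If $2\varepsilon<\varepsilon_0$, all the $\lambda_i$ in (ii) vanish on this set, so $h^*$ has no zero there. By (T1) the set has dimension $\le e_j$. By (2), $\dim M'_j\le e_j$. ∎

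**Completion of the proofs of Theorems A and B.** It remains to prove that fiberwise embeddings are generic when $p$ is perfect. We may assume that $p$ is onto. For Theorem A put $d=m+n$.

Fix a metric on $K$ and $\gamma>0$, and put
$$R=\{(x,x'):p(x)=p(x'),\ \operatorname{dist}(x,x')\ge\gamma\}.$$
Let $\Omega_\gamma$ be the set of maps $f:K\to X$ with $f(x)\ne f(x')$ on $R$. Since $C(K,X)$ is a Baire space, it suffices to show that every $\Omega_\gamma$ is open and dense.

*Openness.* The map $R\to M$ is perfect. For $f\in\Omega_\gamma$, the minimum of $\rho(f(x),f(x'))$ on its fibers is therefore a lower semicontinuous function $M\to(0,\infty]$. It dominates a positive continuous function. This proves openness.

*Density.* Fix $f:K\to X$ and a continuous tolerance $\varepsilon:K\to(0,\infty)$. Maps factoring through simplicial complexes are dense [BV, Propositions 3 and 4]. Since $K$ is first countable, a map from $K$ to a simplicial complex locally takes values in finite subcomplexes. As $p$ is perfect, we may thus assume that $M$ is covered by open sets $U$ such that:

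* $f(p^{-1}(U))$ is relatively compact;
* $\varepsilon$ is bounded away from zero on $p^{-1}(U)$;
* $p^{-1}(U)$ is covered by finitely many balls of radius $\gamma/3$.

Take a locally finite partition of unity $(\nu_v)$ subordinate to this cover. For each finite non-empty set $\sigma$ of indices put
$$U_\sigma=\{y:\min_{v\in\sigma}\nu_v(y)>\max_{v\notin\sigma}\nu_v(y)\},$$
where an empty maximum is $0$. These sets form a locally finite open refinement of the cover, and $U_\sigma$ meets $U_\tau$ only if $\sigma\subset\tau$ or $\tau\subset\sigma$. Choose $\chi_\sigma:M\to I$ with support in $U_\sigma$ so that the sets $H_\sigma=\chi_\sigma^{-1}(1)$ cover $M$.

We modify $f$ over the sets $U_\sigma$ in order of increasing $|\sigma|$. Sets with equal $|\sigma|$ are disjoint and are treated simultaneously. The modification at $\sigma$ will have these properties:

1. It takes place over the support of $\chi_\sigma$, and its values lie in a compact set.
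2. For some $\delta_\sigma>0$, it achieves $\rho(f(x),f(x'))\ge\delta_\sigma$ for all $(x,x')\in R$ over $H_\sigma$.
3. It moves $f$ by less than $4^{-|\sigma|}$ times the minimum of $\inf_{p^{-1}(U_\sigma)}\varepsilon$ and the finitely many numbers $\delta_\tau$ with $\tau\subsetneq\sigma$.

Only finitely many earlier modifications affect $U_\sigma$. So the current map $f$ still has relatively compact image over $U_\sigma$. Let $\alpha$ be the map of $p^{-1}(U_\sigma)$ to a cube whose coordinates are the distances to the centers of the finitely many balls, truncated at $\gamma$. Then $|\alpha(x)-\alpha(x')|\ge\gamma/3$ for $(x,x')\in R$ over $U_\sigma$.

Apply Lemma 5 over $U_\sigma$ to $F=(f,\alpha)$ and $\chi_\sigma$. Denote the induced maps by $f',\alpha',\chi'$. The map $p':K'\to M'$ satisfies the same dimension hypotheses as $p$. By the compact case and (L1), there is $g:K'\to X$, arbitrarily close to $f'$, that equals $f'$ over $\{\chi'=0\}$ and is a fiberwise embedding over $\{\chi'=1\}$.

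The pairs of points lying in a common fiber over $\{\chi'=1\}$ whose $\alpha'$-values differ by at least $\gamma/3$ form a compact set. So $g$ separates all these pairs by some $\delta_\sigma>0$. Replacing $f$ by $g\pi$ over $U_\sigma$ gives properties 1–3.

By local finiteness, the final map is continuous. Since $\sum_{k\ge1}4^{-k}=1/3$, it is $\varepsilon$-close to the original map. For the same reason, the modifications after the one at $\sigma$ move values over $H_\sigma$ by less than $\delta_\sigma/3$ in total. So the final map belongs to $\Omega_\gamma$. ∎
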